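\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\fdr}{\textnormal{FDR}}
\newcommand{\fdp}{\textnormal{FDP}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\F}{\mathfrak F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bp}{\mathbf p}
\newcommand{\bP}{\mathbf P}
\newcommand{\bU}{\mathbf U}
\newcommand{\bw}{\hat{\mathbf w}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{condition}{Condition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{Sharp FDR bounds for Weighted Focused BH,\\ and data-adaptive weights that are valid on every DAG}
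\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hypotheses in genomic studies are often arranged in a directed acyclic graph (DAG), and the discoveries are filtered before they are reported. The Weighted Focused BH procedure (WFBH) of Bogomolov and Nandi (2025) controls the false discovery rate (FDR) of the filtered set for independent $p$-values and monotonic filters. For $p$-values smoothed over descendants, its guarantee requires a tree or a tree-like graph. We prove an FDR bound for WFBH that allows positive dependence and arbitrary filters, together with a converse. We use it to find the exact worst-case FDR of smoothed WFBH on general DAGs. At nominal level $q$, the worst case is $x=\min(1,\omega q)$ for monotonic filters and $x\{1+\log(1/x)\}$ for arbitrary filters, where $\omega$ is the largest number of siblings that pairwise share a descendant. We then give data-adaptive weights that remove the factor $\omega$, so that WFBH with a monotonic filter has level $q$ on every DAG. On trees they yield at least as many discoveries as the original weights. For Fisher's and Stouffer's smoothing, no monotone weights that are valid at all levels improve on them uniformly.
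\end{abstract}

\section{Introduction}

The terms of the gene ontology (GO) form a DAG in which a term can have several parents and a gene can belong to many terms. An analyst who tests one hypothesis per term usually reports only part of the rejection set, for example its most specific terms. Focused BH (FBH, \cite{KSB}) modifies the Benjamini--Hochberg procedure (BH, \cite{BH}) so that the FDR is controlled after such filtering.

Bogomolov and Nandi \cite{BN} added data-adaptive weights to FBH. Their main result, Theorem 1 of \cite{BN}, gives FDR control when the $p$-values are independent, the filter is monotonic, and the weights are monotone and satisfy a leave-one-out moment condition. For DAGs they proposed weights that apply Storey's estimator \cite{STS} within groups of siblings. They combined these weights with smoothing \cite{LLFT}, which merges each $p$-value with those of its descendants. Their guarantee for this combination (Theorems 2 and D1 of \cite{BN}) requires that no two nodes at a weighted depth share a descendant, which excludes typical GO graphs. Their simulations suggested that the method remains valid without this requirement. For non-monotonic filters they resorted to a reshaped procedure, whose standard form loses a factor of order $\log m$ for $m$ hypotheses.

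In this paper we determine what happens when these restrictions are dropped. In Section~\ref{sec:gen} we extend Theorem 1 of \cite{BN} to positively dependent $p$-values and arbitrary filters, and show that the resulting moment condition is also necessary when the null $p$-values are uniform and tail independent. In Section~\ref{sec:worst} we find the exact worst-case FDR of the weights of \cite{BN} on general DAGs. It is governed by a clique number and can be arbitrarily close to one, for every choice of the tuning parameters. We also show that the outer nodes filter is as unfavorable as any filter can be. In Section~\ref{sec:new} we give weights that restore level $q$ on every DAG. Section~\ref{sec:compare} relates the results to earlier work, and Section~\ref{sec:disc} states their limits. The proofs are in the appendices.

\section{Weighted Focused BH under positive dependence}\label{sec:gen}

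\subsection{Preliminaries}

Let $H_1,\dots,H_m$ be hypotheses with $p$-values $\bP=(P_1,\dots,P_m)$, and let $\cH_0$ index the true ones. For a set of discoveries $\cU$ put $\fdp=|\cU\cap\cH_0|/|\cU|$ and $\fdr=\E[\fdp]$, with $0/0=0$. Monotonicity of a function of a vector is always meant coordinate-wise.

\begin{definition}[\cite{KSB}]
A filter is a map $\F$ with $\F(\cR,\bP)\subseteq\cR$ for all $\cR\subseteq\{1,\dots,m\}$. It is monotonic if $|\F(\cR,\bP)|$ cannot decrease when $\cR$ is enlarged or $\bP$ is decreased.
\end{definition}

The trivial filter is $\F(\cR,\bP)=\cR$, and a screening filter has the form $\cR\cap\mathcal S(\bP)$. Let $\bw=(\hat w_1,\dots,\hat w_m)$ be random weights in $[0,\infty]$, and write $W_i=1/\hat w_i$. Put $\cR_t=\{i:\hat w_i<\infty,\ \hat w_iP_i\le t\}$. WFBH at level $q>0$ finds the largest $t^*$, among $0$ and the weighted $p$-values $\hat w_iP_i$, such that
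\begin{equation}\label{eq:feasible}
mt^*\le q\,|\F(\cR_{t^*},\bP)|.
\end{equation}
Its base rejection set is $\cR^*=\cR_{t^*}$, and it reports $\cU^*=\F(\cR^*,\bP)$. Unit weights give FBH. A set $\cU$ is \emph{self-consistent} at level $q$ if $\cU\subseteq\cR_{q|\cU|/m}$. By \eqref{eq:feasible}, $\cU^*$ is self-consistent for every filter.

\subsection{General FDR control results}

We use the weak form \cite{FDR} of positive regression dependence (PRDS, \cite{BY}), imposed jointly on the $p$-values and the weights. Conditioning on $\{Q\le t\}$ is considered only for those $t$ for which this event has positive probability.

\begin{condition}\label{cond}
For each $i\in\cH_0$ there is a random variable $Q_i$ with $0\le Q_i\le P_i$ and $\PP(Q_i\le t)\le t$ for all $t\ge0$, such that $\E[\varphi(\bP,\bw)\mid Q_i\le t]$ is nonincreasing in $t$ for every nonincreasing $\varphi\ge0$.
\end{condition}

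Often $Q_i=P_i$; the extra freedom will serve to handle conservative $p$-values. Define
\[
\kappa_i=\sup_{t>0}\E[W_i\mid Q_i\le t],\qquad
\kappa=\frac1m\sum_{i\in\cH_0}\kappa_i,\qquad
\psi(x)=\int_0^1\min(1,x/u)\,du.
\]
Thus $\psi(x)=x\{1+\log(1/x)\}$ for $x\le1$, and $\psi(x)=1$ for $x\ge1$.

\begin{theorem}\label{thm:gen}
Under Condition~\ref{cond}, WFBH at level $q$ has the following properties.
\begin{itemize}
\item[(i)] For every monotonic filter, $\fdr\le\kappa q$.
\item[(ii)] For every filter, even one chosen after seeing the data, $\fdr\le\psi(\kappa q)$.
\item[(iii)] Suppose that $Q_i=P_i$ is uniform for each $i\in\cH_0$, and that the nulls are tail independent: $\PP(P_i\le t,P_j\le t)=o(t)$ as $t\to0$ for distinct $i,j\in\cH_0$. Then the monotonic filter $\cR\mapsto\cR\cap\cH_0$ has $\fdr/q\to\kappa$ as $q\to0$. Hence $\fdr\le q$ holds for all $q$ and all monotonic filters if and only if $\kappa\le1$.
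\end{itemize}
\end{theorem}

The proof is in Appendix A. Suppose that the $p$-values are valid and independent, and that the weights are nondecreasing functions of them. Then Condition~\ref{cond} holds with $Q_i=P_i$, and $\kappa_i\le\E[1/\hat w_i(\bP_{0,i})]$, where $\bP_{0,i}$ is $\bP$ with $P_i$ set to zero. The moment condition of \cite{BN} says that these upper bounds sum to at most $m$ over $\cH_0$. So item (i) contains Theorem 1 of \cite{BN}. Item (ii) removes its assumption on the filter, at a cost that does not depend on $m$.

\section{Testing hypotheses on an arbitrary DAG}

\subsection{Smoothed $p$-values and group weights}

From now on the hypotheses are the nodes of a DAG. Roots have depth one, and the depth of any other node is one more than the largest depth of its parents. The DAG-structured filter $\F_{\rm DS}$ keeps the nodes of $\cR$ whose ancestors all lie in $\cR$; it is monotonic. The outer nodes filter $\F_{\rm out}$ keeps the nodes of $\cR$ that have no descendant in $\cR$; it need not be monotonic when the DAG is not a tree.

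\begin{definition}
Let $\bU$ be a vector of $n$ independent uniform variables. A nondecreasing function $T:[0,1]^n\to[0,1]$ is regular if $\PP(T(\bU)\le t)\le t$ for all $t\geq0$, and $\E[\varphi(\bU)\mid T(\bU)\le t]$ is nonincreasing in $t$ for every nonincreasing $\varphi\ge0$.
\end{definition}

Every combining function allowed in Theorem 2 of \cite{BN} is regular (see Appendix B). This includes the functions of Simes, Fisher, Stouffer and Tippett.

\begin{assumption}\label{ass}
There are items with independent $p$-values $\bp=(p_1,\dots,p_K)$. Each node $i$ has a known nonempty set of items $A_i$, and $P_i=T_i(\bp_{A_i})$ with $T_i$ regular. If $H_i$ is true, then every item $\ell\in A_i$ is null, meaning that $\PP(p_\ell\le t)\le t$ for all $t\geq0$.
\end{assumption}

This covers three settings of \cite{BN}. The choice $A_i=\{i\}$ gives the original $p$-values. Taking $A_i$ to be $i$ together with its descendants gives all-descendant smoothing, provided that descendants of true hypotheses are true. In an \emph{intersection DAG} such as the GO, the items are genes, the set of a parent contains the sets of its children, and $H_i$ states that all items in $A_i$ are null.

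We recall the weights of \cite{BN}. Fix $\lambda\in(0,1)$, a size threshold $c$, and a set of weighted depths. At a weighted depth, the children of each parent form a group; the roots count as children of one dummy parent. Each group $G$ has a budget $\beta_G$, equal to the number of nodes at its depth divided by the number of groups at that depth. Let $\cG$ be the collection of groups with more than $c$ members, and put $S_G=\sum_{j\in G}\ind\{P_j>\lambda\}$. The inverse weights are
\begin{equation}\label{eq:BN}
W_i^{\rm BN}=\frac1{\nu_i}\Big(\gamma_i+\sum_{G\in\cG:\,i\in G}\beta_G\,\frac{1-\lambda}{1+S_G}\Big).
\end{equation}
At a weighted depth, $\nu_i$ is the number of parents of $i$, and $\gamma_i$ is the sum of $\beta_G/|G|$ over the groups of size at most $c$ that contain $i$. At other depths, $\nu_i=\gamma_i=1$. In all cases
\begin{equation}\label{eq:budget}
\sum_{i=1}^m\gamma_i+\sum_{G\in\cG}\beta_G=m.
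\end{equation}

\begin{definition}
The overlap number $\omega$ is the largest number of nodes in one group of $\cG$ whose sets $A_i$ intersect pairwise. The sharing number $\rho\le\omega$ is the largest number of nodes in one group of $\cG$ that have an item in common. If $\cG$ is empty, both are one.
\end{definition}

In every case covered by Theorems 2, D1 and F1 of \cite{BN}, $\omega=1$.

\subsection{The worst-case FDR of the original weights}\label{sec:worst}

\begin{theorem}\label{thm:worst}
Consider WFBH with the weights \eqref{eq:BN}.
\begin{itemize}
\item[(i)] Under Assumption~\ref{ass}, on every DAG,
\[
\fdr\le\min(1,\omega q)\ \text{ for monotonic filters},\qquad
\fdr\le\psi(\omega q)\ \text{ for all filters}.
\]
If every $T_i$ is Simes' function, then $\omega$ can be replaced by $\rho$.
\item[(ii)] For all $q,\lambda\in(0,1)$, all $c$, and every integer $\omega\ge1$, both bounds are best possible. They are approached on DAGs of depth three with Stouffer's all-descendant smoothing. The first is approached with the trivial filter under the global null, and the second with a screening filter.
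\end{itemize}
\end{theorem}

The proof is in Appendix B. Already for $\omega=1$, item (i) extends the DAG results of \cite{BN}. Nodes in different groups may now share descendants, and the null $p$-values need not be exactly uniform for any of the combining functions. For $\omega>1$, the number of overlaps per node is irrelevant: if no three siblings overlap pairwise, then $\fdr\le2q$ for monotonic filters.

The violations are not confined to very large graphs. They also occur with $\F_{\rm DS}$ and with $\lambda=q$, the choice recommended in \cite{BN} for dependent $p$-values.

\begin{example}\upshape
Take $g$ non-null roots with $p$-value zero. Give each root $n>c$ children, and give these $n$ siblings one common child, so that $m=g(n+2)$. All non-roots are null with uniform $p$-values. Use Simes' smoothing, $\F_{\rm DS}$, and weights at depth two.

Suppose that some common child has $p$-value at most $\lambda/2$. Then its $n$ parents have $P_i\le\lambda$, so their weighted $p$-values are at most $\lambda/\{(1-\lambda)n\}$. If this number is at most $qn/m$, all $n$ are discovered, by Lemma~\ref{lem:stepup}. Therefore
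\[
\fdr\ge\{1-(1-\lambda/2)^g\}\frac{n}{n+g}
\qquad\text{whenever}\qquad \lambda g(n+2)\le q(1-\lambda)n^2 .
\]
For $q=\lambda=0.05$, $g=20$ and $n=25$, there are $540$ nodes and $\fdr>0.22$. For any $q$ and $\lambda$, the bound tends to one as $n\to\infty$ and then $g\to\infty$.
\end{example}

FBH with $\F_{\rm out}$ is known to be valid on trees under PRDS, and on all DAGs when the node $p$-values are independent \cite{KSB}. The next result shows that this fails for overlapping gene sets, and by the largest amount that Theorem~\ref{thm:worst} allows. It is proved in Appendix C.

\begin{proposition}\label{prop:outer}
For every $q\in(0,1)$, the supremum of the FDR of FBH with $\F_{\rm out}$, over intersection DAGs of depth two that satisfy Assumption~\ref{ass} with Simes' function, equals $q\{1+\log(1/q)\}$.
\end{proposition}

If the aim is only that no discovery be an ancestor of another, the logarithm can be avoided. The filter that returns a largest antichain in $\cR$ is monotonic on every DAG, and it keeps at least as many nodes as $\F_{\rm out}$.

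\subsection{Weights that are valid on every DAG}\label{sec:new}

By Theorem~\ref{thm:worst}, the best correction of the level that depends on the graph only through $\omega$ is $q/\omega$. We avoid this loss by changing the weights. For $i\in G$ define the share
\[
s_{i,G}(\bP)=\begin{cases}\ind\{P_i>\lambda\}/S_G,&S_G>0,\\ 1/|G|,&S_G=0,\end{cases}
\qquad\text{and put}\qquad
b_i(\bP)=\gamma_i+\sum_{G\in\cG:\,i\in G}\beta_G\,s_{i,G}(\bP).
\]
The shares in each group sum to one, so by \eqref{eq:budget}
\begin{equation}\label{eq:alloc}
\sum_{i=1}^m b_i(\bP)=m,\qquad\text{and $b_i$ is nonincreasing in $P_j$ for $j\ne i$.}
\end{equation}
Write $\bP(\bp)$ for the node $p$-values as a function of the item $p$-values. The \emph{resampled weights} are given by
\begin{equation}\label{eq:star}
W_i^*(\bp)=\E_{\bU}\big[b_i\big(\bP(\bU_{A_i},\bp_{-A_i})\big)\big].
\end{equation}
That is, we replace the items of node $i$ by fresh uniform variables, recompute the $p$-values of $i$ and its siblings, and average the budget that $i$ receives.

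There is also a version in closed form. Let $o_{i,G}$ be the number of $j\in G$ with $A_j\cap A_i\ne\emptyset$, counting $i$ itself. Let $S_{i,G}$ be the number of the remaining $j\in G$ with $P_j>\lambda$. Put
\begin{equation}\label{eq:dagger}
W_i^\dagger=\gamma_i+\sum_{G\in\cG:\,i\in G}\beta_G\,\frac{1-\lambda}{o_{i,G}+S_{i,G}}.
\end{equation}
This amounts to counting the overlapping siblings as nulls. It raises Storey's estimate for $G$ by at most $(o_{i,G}-1)/\{(1-\lambda)|G|\}$.

\begin{theorem}\label{thm:new}
Let Assumption~\ref{ass} hold on an arbitrary DAG.
\begin{itemize}
\item[(i)] WFBH with the weights \eqref{eq:star} or \eqref{eq:dagger} has $\fdr\le q$ for every monotonic filter, and $\fdr\le\psi(q)$ for every filter.
\item[(ii)] We have $W_i^*\ge W_i^\dagger$. If $\omega=1$, then also $W_i^\dagger\ge\nu_iW_i^{\rm BN}$. In that case, for every monotonic filter, both new choices give a base rejection set that contains the one given by \eqref{eq:BN}, and at least as many discoveries.
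\item[(iii)] Suppose that the original $p$-values are used, or Fisher's or Stouffer's all-descendant smoothing. Let $W_i'\ge W_i^*$ be nonincreasing functions of $\bp$, with strict inequality for some $i$ on a set of positive Lebesgue measure. Then, under the global null with uniform $p$-values, WFBH with the inverse weights $W_i'$ and the trivial filter has $\fdr>q$ for all sufficiently small $q$.
\end{itemize}
\end{theorem}

The proof is in Appendix D. Item (i) remains true if \eqref{eq:star} is replaced by a Monte Carlo average over any fixed number of draws. The same construction applies to some correlated Gaussian statistics. Write $\bar\Phi$ for the standard normal survival function.

\begin{proposition}\label{prop:gauss}
Let $\mathbf Z\sim N(\boldsymbol\mu,\Sigma)$, let $H_i$ state that $\mu_i=0$, and let $P_i=\bar\Phi(Z_i)$. Suppose that $\Sigma$ is a known correlation matrix with nonnegative entries, and that $\Sigma_{ik}\ge\Sigma_{ij}\Sigma_{jk}$ for all $i,j,k$. Put
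\[
W_i=\E_\zeta\big[b_i\big(\bar\Phi(\mathbf Z+(\zeta-Z_i)\Sigma_{\cdot i})\big)\big],\qquad \zeta\sim N(0,1).
\]
Then WFBH has $\fdr\le q$ for every monotonic filter.
\end{proposition}

The condition on $\Sigma$ holds for nonnegative equal correlations, the form of dependence simulated in \cite{BN}. It also holds for first-order autoregressive correlations with a nonnegative parameter.

\subsection{Comparison to existing results}\label{sec:compare}

For weighted BH without a filter, the closest results that we know are those of Ignatiadis, Wang and Ramdas \cite{IWR}, which extend \cite{BR09}. They treat PRDS $p$-values with weights independent of all the $p$-values, and (conditionally) independent null $p$-values with leave-one-out weights. Theorem~\ref{thm:gen} allows the weights to be computed from the dependent $p$-values themselves. The proof of item (i) is a weighted form of the telescoping argument of \cite{BY,BR08}. Item (ii) uses the FDR-linking argument of Su \cite{Su}, who obtained the bound $\psi(q)$ for unweighted self-consistent procedures. Under independence, uniform improvements of Storey's weights of the kind in Theorem~\ref{thm:new}(ii) appear in \cite{IWR}.

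The idea of replacing a data-dependent allocation by its conditional expectation under $H_i$ is due to Fithian and Lei \cite{FL}. Sengupta and Janson \cite{SJ} developed it for the linear model, including a Monte Carlo version. In both papers, a proof of FDR control requires a further conditional calibration of the rejection thresholds. Theorem~\ref{thm:new} and Proposition~\ref{prop:gauss} show that, in our models, the monotonicity in \eqref{eq:alloc} makes calibration unnecessary. This is what allows the weights to be combined with a filter. The weights \eqref{eq:dagger} ignore the neighbors of a node in a dependency graph, as do the procedures of Nguyen and Fithian \cite{NF} when they set rejection thresholds.

\section{Discussion}\label{sec:disc}

We have found the exact price of using the weights of \cite{BN} beyond trees, and have shown that different weights avoid it. Some limits remain. Apart from Proposition~\ref{prop:gauss}, our explicit weights require independent item $p$-values. The lower bounds in Theorem~\ref{thm:worst} use Stouffer's function and particular filters. We have not determined the exact worst case for Simes' function at a given $\rho$, or for $\F_{\rm DS}$ at a given $\omega$. The optimality in Theorem~\ref{thm:new}(iii) is among monotone weights that are valid at all levels, not among all procedures. Finally, when $\omega>1$ we do not claim that the new weights always beat the original ones run at level $q/\omega$. An empirical comparison on GO data would be of interest.

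\appendix

\refstepcounter{section}
\section*{Appendix A: Proof of Theorem~\ref{thm:gen}}

\subsection*{Lemmas for the proof of Theorem~\ref{thm:gen}}

\begin{lemma}\label{lem:stepup}
For a monotonic filter, let $k^*$ be the largest $k\in\{0,\dots,m\}$ with $|\F(\cR_{qk/m},\bP)|\ge k$. Then $|\cU^*|=k^*$ and $\cR^*=\cR_{qk^*/m}$. In particular, decreasing $(\bP,\bw)$ can only enlarge $\cR^*$ and $|\cU^*|$.
\end{lemma}

\paragraph{Proof.}
Since $t^*\le q|\cU^*|/m$, monotonicity gives $k^*\ge|\cU^*|$. Let $t$ be the largest candidate threshold not exceeding $qk^*/m$. Then $\cR_t=\cR_{qk^*/m}$, so $t$ satisfies \eqref{eq:feasible}. Hence $t\le t^*$ and $|\cU^*|\ge k^*$. Finally, $t\le t^*\le qk^*/m$ identifies $\cR^*$. \hfill$\square$

\begin{lemma}\label{lem:su}
Let $X$ be a random vector, and let $Q\geq0$ satisfy $\PP(Q\le t)\le t$ for all $t\geq0$. Suppose that $\E[\varphi(X)\mid Q\le t]$ is nonincreasing in $t$ for every nonincreasing $\varphi\ge0$. If $W$ and $f$ are nonnegative nonincreasing functions of $X$, with $f$ finite almost surely, then
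\[
\E\Big[\frac{W\,\ind\{Q\le f\}}{f}\Big]\le\sup_{t>0}\E[W\mid Q\le t].
\]
\end{lemma}

\paragraph{Proof.}
Assume that the right side is finite. The event $\{f=0\}$ contributes nothing, because $Q>0$ almost surely. Fix $r>1$ and put $t_k=r^k$ for $k\in\mathbb Z$. If $\PP(Q\le t_k)=0$, the event $\{t_{k-1}<f\le t_k\}$ also contributes nothing. For the other $k$, put $a_k=\E[W\ind\{f>t_{k-1}\}\mid Q\le t_k]$. The contribution of $\{t_{k-1}<f\le t_k\}$ is at most
\[
\frac{\PP(Q\le t_k)}{t_{k-1}}\Big(a_k-\E[W\ind\{f>t_k\}\mid Q\le t_k]\Big)\le r(a_k-a_{k+1}),
\]
because $W\ind\{f>t_k\}$ is a nonincreasing function of $X$. The sum over $k$ telescopes to at most $r\sup_ka_k$. Let $r\downarrow1$. \hfill$\square$

\subsection*{Proof of Theorem~\ref{thm:gen}}

\paragraph{Proof of item (i).}
We may assume that $\kappa<\infty$. Fix $i\in\cH_0$. Then $\E W_i\le\kappa_i<\infty$, so $f=qW_i|\cU^*|/m$ is finite almost surely. By Lemma~\ref{lem:stepup}, $f$ is nonincreasing in $(\bP,\bw)$. By self-consistency, $i\in\cU^*$ implies $Q_i\le P_i\le f$. Lemma~\ref{lem:su} gives
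\[
\E\Big[\frac{\ind\{i\in\cU^*\}}{|\cU^*|}\Big]\le\frac qm\,\E\Big[\frac{W_i\ind\{Q_i\le f\}}{f}\Big]\le\frac{q\kappa_i}{m}.
\]
Sum over $i\in\cH_0$. The argument applies to every $q>0$.

\paragraph{Proof of item (ii).}
Suppose that $\fdp\ge u$, where $0<u\le1$. Then $\cU^*\cap\cH_0$ is nonempty and self-consistent at level $q/u$. By Lemma~\ref{lem:stepup}, WFBH at level $q/u$ with the filter $\cR\mapsto\cR\cap\cH_0$ then makes a discovery. The probability that this procedure makes a discovery equals its FDR. Item (i) therefore gives $\PP(\fdp\ge u)\le\min(1,\kappa q/u)$. Integrate over $u$.

\paragraph{Proof of item (iii).}
By Condition~\ref{cond}, $\PP(W_i>y\mid P_i\le t)$ increases to a limit $F_i(y)$ as $t\downarrow0$. The function $F_i$ is nonincreasing, and $\kappa_i=\int_0^\infty F_i(y)\,dy$ by monotone convergence. Fix $\delta>0$ and an integer $J$. Put $s=q/m$ and
\[
E_i=\bigcup_{k=1}^J\{W_i>k\delta,\ (k-1)\delta s<P_i\le k\delta s\}.
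\]
Since $P_i$ is uniform, $\PP(E_i)/s\to\delta\sum_{k\le J}F_i(k\delta)$ as $s\to0$. Tail independence gives $\PP(E_i\cap E_j)=o(s)$. On $E_i$ we have $i\in\cR_s$, so there is a discovery and $\fdp=1$. By Bonferroni's inequality,
\[
\liminf_{q\to0}\frac{\fdr}{q}\ge\frac1m\sum_{i\in\cH_0}\delta\sum_{k=1}^JF_i(k\delta).
\]
The right side tends to $\kappa$ as $J\to\infty$ and then $\delta\to0$. Item (i) gives the matching upper bound. \hfill$\square$

\refstepcounter{section}
\section*{Appendix B: Proof of Theorem~\ref{thm:worst}}

\subsection*{Regular functions and Condition~\ref{cond}}

For the functions in Condition 2 of \cite{BN}, which include Fisher's, Stouffer's and Tippett's, $T(\bU)$ is a valid $p$-value and $\E[\varphi(\bU)\mid T(\bU)=t]$ is nonincreasing in $t$ for every nonincreasing $\varphi\geq0$. This is due to \cite{LLFT}; see also Appendix D of \cite{BN}. Averaging over $[0,t]$ gives regularity.

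For Simes' function $T(\mathbf u)=\min_k nu_{(k)}/k$, the variable $T(\bU)$ is uniform \cite{Simes}. Moreover, $\E[\ind\{T(\bU)\le f(\bU)\}/f(\bU)]\le1$ for every nonincreasing $f\geq0$ \cite[Lemma 2]{RBWJ}. Let $0<s<t\le1$, let $B$ be a set with nonincreasing indicator, and take $f=s+(t-s)\ind_B$. The inequality becomes
\[
\PP(\bU\in B\mid T(\bU)\le t)\le\PP(\bU\in B\mid T(\bU)\le s).
\]
Applying this to the sets $B=\{\varphi>y\}$ gives regularity.

Under Assumption~\ref{ass}, write each null $p_\ell$ as its quantile function evaluated at a uniform variable $p_\ell^\circ$, and put $p_\ell^\circ=p_\ell$ for the other items. Then $\bp^\circ$ has independent coordinates, $\bp\ge\bp^\circ$, and $\bp$ is a nondecreasing function of $\bp^\circ$. For $i\in\cH_0$ put $Q_i=T_i(\bp^\circ_{A_i})$.

\begin{lemma}\label{lem:dag}
Under Assumption~\ref{ass}, Condition~\ref{cond} holds with these $Q_i$ whenever $\bw$ is a nondecreasing function of $\bp$.
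\end{lemma}

\paragraph{Proof.}
We have $Q_i\le P_i$. If $\varphi$ is nonincreasing, then $\varphi(\bP,\bw)$ is a nonincreasing function of $\bp^\circ$. Integrate out the coordinates outside $A_i$ and use the regularity of $T_i$. \hfill$\square$

\subsection*{Proof of item (i)}

The weights defined by \eqref{eq:BN} are nondecreasing in $\bp$, and $\nu_i\ge1$. By Theorem~\ref{thm:gen}, Lemma~\ref{lem:dag} and \eqref{eq:budget}, it suffices to show for each $G\in\cG$, with $G_0=G\cap\cH_0$, that
\begin{equation}\label{eq:group}
\sum_{i\in G_0}\kappa_{i,G}\le\omega,\qquad\text{where}\quad
\kappa_{i,G}=\sup_t\E\Big[\frac{1-\lambda}{1+S_G}\,\Big|\,Q_i\le t\Big].
\end{equation}
For $j\in G_0$ put $B_j=\ind\{Q_j>\lambda\}\le\ind\{P_j>\lambda\}$. Let $N_i=\{j\in G_0:A_j\cap A_i=\emptyset\}$. The variables $(B_j)_{j\in N_i}$ are jointly independent of $Q_i$, and $\E B_i\ge1-\lambda$. Hence
\[
\kappa_{i,G}\le\E\Big[\frac{1-\lambda}{1+\sum_{j\in N_i}B_j}\Big]\le\E\Big[\frac{B_i}{1+\sum_{j\in N_i}B_j}\Big].
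\]
Form the graph on $\{i\in G_0:B_i=1\}$ in which two nodes are adjacent when their item sets are disjoint. The sum over $i$ of the last integrand is $\sum_i1/(1+\deg i)$ in this graph. By the Caro--Wei inequality \cite{Caro,Wei}, this is at most the size of a largest independent set. (In a random ordering, the vertices that precede all their neighbors form an independent set of this expected size.) An independent set consists of nodes whose item sets intersect pairwise, so it has at most $\omega$ members. This proves \eqref{eq:group}.

Now let every $T_i$ be Simes' function. Fix $i\in G_0$ and $t\le1$, and put $n=|A_i|$. Let $R$ be the number of rejections of BH at level $t$ applied to $\bp^\circ_{A_i}$. Then
\[
\ind\{Q_i\le t\}=\sum_{\ell\in A_i}\frac{\ind\{p^\circ_\ell\le tR/n\}}{R}.
\]
Given all items other than $\ell$, the $\ell$-th term has expectation at most $t/n$, by Lemma~\ref{lem:su} with $W=1$. Let $C_\ell\le S_G$ be the sum of the $B_j$ over those $j\in G_0$ with $\ell\notin A_j$. It does not involve item $\ell$, so
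\[
\kappa_{i,G}\le\frac1n\sum_{\ell\in A_i}\E\Big[\frac{1-\lambda}{1+C_\ell}\Big].
\]
The sum $C_\ell$ has $a\ge|G_0|-\rho$ terms. Finner's inequality \cite{Finner} states that $\E\prod_jf_j\le\prod_j(\E f_j^\rho)^{1/\rho}$ for nonnegative functions of independent variables, if each variable enters at most $\rho$ of the functions. Take $f_j=s^{B_j}$ with $0<s\le1$, and use $s^\rho\le s$. This gives
\[
\E\Big[\frac{1-\lambda}{1+C_\ell}\Big]=(1-\lambda)\int_0^1\E s^{C_\ell}\,ds
\le(1-\lambda)\int_0^1\{\lambda+(1-\lambda)s\}^{a/\rho}ds\le\frac{\rho}{a+\rho}\le\frac{\rho}{|G_0|}.
\]
So \eqref{eq:group} holds with $\rho$ in place of $\omega$. \hfill$\square$

\subsection*{Proof of item (ii)}

We use a classical fact \cite{Pyke}. If $\Gamma_1<\Gamma_2<\cdots$ are the points of a unit-rate Poisson process on $(0,\infty)$, then
\begin{equation}\label{eq:poisson}
\inf_{j\ge1}\Gamma_j/j\ \text{ is uniform on }(0,1).
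\end{equation}

\paragraph{The DAG.}
Take the complete $\omega$-partite graph with parts of size $n>c$, and add a loop at each vertex. Each vertex lies on $r=(\omega-1)n+1$ edges, counting its loop. Let $N$ be an integer and $L=N^2$. A \emph{block} consists of:
\begin{itemize}
\item $N$ leaves for each edge;
\item $L$ roots, each having one child for every vertex $v$; this child is a parent of all the leaves of the edges at $v$;
\item $L$ isolated nodes.
\end{itemize}
The DAG is a disjoint union of $g$ blocks, and only depth two is weighted. Two siblings at that depth share a descendant exactly when their vertices lie in different parts. So the overlap number is $\omega$. Each group has $\beta_G=\omega n$, each of its members has $\nu_i=1$, and $m/(gL)\to\omega n+2$ as $N\to\infty$. All nodes, except possibly the isolated ones, are null with uniform $p$-values.

Stouffer's function is $T(\mathbf u)=\bar\Phi(k^{-1/2}\sum_{j\le k}\bar\Phi^{-1}(u_j))$. The child of root $\ell$ in block $b$ that corresponds to $v$ therefore has $p$-value
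\[
\bar\Phi\Big(\frac{\sqrt{Nr}\,Y_{b,v}+\varepsilon_{b,\ell,v}}{\sqrt{Nr+1}}\Big).
\]
Here the $\varepsilon$'s are independent standard normal variables. The vectors $(Y_{b,v})_v$ are Gaussian, and are independent of each other and of the $\varepsilon$'s. They have standard margins, correlation $0$ within a part, and correlation $1/r$ between parts. As $N\to\infty$, the weighted $p$-value of this node converges in probability to
\[
X_{b,v}=\frac{\bar\Phi(Y_{b,v})}{V_b},\qquad\text{where}\quad V_b=\frac{(1-\lambda)\omega n}{1+\#\{u:\bar\Phi(Y_{b,u})>\lambda\}}.
\]

\paragraph{The lower tail of $X_{b,v}$.}
Condition on $Y_{b,v}=y$ and let $y\to\infty$. The coordinates in the other parts tend to infinity in probability. The other $n-1$ coordinates in the part of $v$ remain independent standard normal. So $V_b$ converges in law to $(1-\lambda)\omega n/\{1+\mathrm{Bin}(n-1,1-\lambda)\}$, which has mean $\omega(1-\lambda^n)$. By bounded convergence, as $s\to0$,
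\[
\frac{\PP(X_{b,v}\le s)}{s}=\int_0^{\omega n}\PP\big(V_b\ge u\mid\bar\Phi(Y_{b,v})=su\big)\,du\longrightarrow\omega(1-\lambda^n).
\]
Gaussian pairs with correlation below one are tail independent, and $V_b$ is bounded. Hence $\PP(X_{b,u}\le s,X_{b,v}\le s)=o(s)$ for $u\ne v$. It follows that the independent variables $\xi_b=g(\omega n+2)\min_vX_{b,v}$ satisfy
\[
g\,\PP(\xi_b\le x)\to\theta x\quad\text{as }g\to\infty,\qquad\text{where}\quad\theta=\omega(1-\lambda^n)\frac{\omega n}{\omega n+2}.
\]
Their first $J$ order statistics thus converge in law to $(\Gamma_j/\theta)_{j\le J}$. Put $M=\min_{j\le J}\xi_{(j)}/j$. Letting $g$, $J$ and $n$ tend to infinity in this order, \eqref{eq:poisson} shows that $M$ converges in law to $U/\omega$, with $U$ uniform.

\paragraph{A large set of small null $p$-values.}
Fix $n,J,g$ and $\eta\in(0,1)$, and let $j$ attain the minimum in $M$. In each of the $j$ blocks with the smallest $\xi_b$, take the $L$ nodes that correspond to the minimizing vertex. By Markov's inequality, the proportion of these nodes that violate $m\hat w_iP_i\le(1+\eta)L\xi_{(j)}$ tends to zero in probability as $N\to\infty$. So, with probability tending to one, there is a set $\cV$ of null nodes such that
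\[
(1-\eta)L\le|\cV|\le JL,\qquad \hat w_iP_i\le M'|\cV|/m\ \text{ for }i\in\cV,\qquad\text{where}\quad M'=\frac{1+\eta}{1-\eta}M.
\]
In both cases below we let $N\to\infty$, then $\eta\to0$, and then take the limits in $g$, $J$ and $n$.

\paragraph{The trivial filter.}
Let the isolated nodes be null as well. If $M'\le q$, then $\cV$ is self-consistent, so there is a discovery and $\fdp=1$. In the limit, the FDR is at least $\PP(U/\omega\le q)=\min(1,\omega q)$.

\paragraph{A screening filter.}
Let the $gL$ isolated nodes be non-null with $p$-value zero. Let $\mathcal S(\bP)$ be a nonempty self-consistent set with the smallest proportion of isolated nodes, and use the filter $\cR\cap\mathcal S(\bP)$. The largest weighted $p$-value in $\mathcal S(\bP)$ satisfies \eqref{eq:feasible}, so WFBH reports $\mathcal S(\bP)$.

Suppose that $g\ge2J/q$ and $M'\le2$. Then we can add isolated nodes to $\cV$ until it has $\max(|\cV|,\lceil M'|\cV|/q\rceil)$ members, and the resulting set is self-consistent. Hence $\fdp\ge\min(1,q/M')-O(1/L)$. In the limit, the FDR is at least $\E\min(1,\omega q/U)=\psi(\omega q)$. \hfill$\square$

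\refstepcounter{section}
\section*{Appendix C: Proof of Proposition~\ref{prop:outer}}

The upper bound is Theorem~\ref{thm:worst}(i) with no weighted depths. For the lower bound, we build non-null roots that are outer nodes only near a threshold at which the null $p$-values are most misleading.

\paragraph{The null leaves.}
Take $h$ families of $g$ blocks each. Block $b$ has $N$ uniform null items, whose Simes $p$-value $u_b$ is uniform, and $L$ leaves whose item set consists of these items. We call $hg\,t$ the \emph{time} of a $p$-value or threshold $t$.

Fix a grid $\{\delta,2\delta,\dots,x_{\max}\}$ with $\delta$ rational. Let $\tau_s$ be the minimum of $hg\,u_b$ over family $s$, rounded up to the grid, with $\tau_s=\infty$ if the minimum exceeds $x_{\max}$. Let $\mathcal C$ be the finite set of vectors of length $h$ whose entries are grid points or $\infty$, not all infinite. For $\sigma\in\mathcal C$, put $M(\sigma)=\min_j\sigma_{(j)}/j$. Let $j_\sigma$ attain this minimum, and put $x_\sigma=\sigma_{(j_\sigma)}$.

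\paragraph{The roots.}
Fix $0<\eta<\delta/x_{\max}$, and let $hg>2x_{\max}$. Choose pairwise disjoint nonempty intervals $[x'_\sigma,x''_\sigma)\subset(x_\sigma,(1+\eta)x_\sigma)$ with rational endpoints. For each $\sigma\in\mathcal C$ add
\[
n_\sigma=1+\big\lfloor L\{(1+\eta)^2x_\sigma/q-j_\sigma\}_+\big\rfloor
\]
roots. All of them have the following new leaves as their children.
\begin{itemize}
\item One non-null leaf with a single item, whose $p$-value has time $x''_\sigma$.
\item For each family $s$ with $y_{\sigma,s}=\min(\sigma_s-\delta,x_\sigma)>0$, and each block $b$ in that family, one null leaf. Its items are those of $b$ and $N(x'_\sigma/y_{\sigma,s}-1)$ null items with $p$-value one. Its Simes $p$-value is $\min(1,u_bx'_\sigma/y_{\sigma,s})$.
\end{itemize}
We choose $N$ so that all these numbers of items are integers. Each root has $D$ items: those of its children, one non-null item with $p$-value $x'_\sigma/(hgD)$, and further items with $p$-value one. As $D\to\infty$, with probability tending to one, the Simes $p$-value of every root of every $\sigma$ has time exactly $x'_\sigma$. We work on this event.

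If the roots of $\sigma$ are outer nodes at time $x$, then
\begin{equation}\label{eq:alive}
x\in[x'_\sigma,x''_\sigma)\qquad\text{and}\qquad\tau_s>\min(\sigma_s-\delta,x_\sigma)\ \text{ for all }s.
\end{equation}
At $x=x'_\sigma$, this condition is also sufficient. The ratios $n_\sigma/L$ are bounded independently of $g$, and the number of new leaves does not depend on $L$. So $hgL\le m\le(1+\eta)hgL$ once $g$, and then $L$, is large enough.

\paragraph{The false discovery proportion.}
Suppose that $\tau\in\mathcal C$. At time $x'_\tau$ the roots of $\tau$ are outer nodes, and so are at least $j_\tau L$ null leaves. Since $j_\tau L+n_\tau\ge(1+\eta)Lx'_\tau/q$, this threshold satisfies \eqref{eq:feasible}. The time $x^*$ of $t^*$ is therefore at least $x'_\tau$. Also $|\cU^*|\ge Lx^*/q\ge L\delta/q$, by \eqref{eq:feasible}.

The non-null discoveries consist of at most $|\mathcal C|$ leaves and the roots of at most one $\sigma$. If there are no such roots, then $\fdp=1-O(1/L)$. Otherwise $x_\sigma+\delta>x^*>x_\tau$, and so $x_\sigma\ge x_\tau$. By \eqref{eq:alive}, every $s$ with $\tau_s\le x_\tau$ then has $\sigma_s\le\tau_s$. Hence $\sigma_{(j_\tau)}\le x_\tau$, which gives $M(\sigma)\le M(\tau)$. Therefore
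\[
1-\fdp\le\frac{q(n_\sigma+|\mathcal C|)}{Lx_\sigma}\le\Big\{(1+\eta)^2-\frac{q}{M(\tau)}\Big\}_++O(1/L).
\]
In both cases, $\fdp\ge\min\{1,q/M(\tau)\}-3\eta-O(1/L)$.

Let $D$, $L$ and $g$ tend to infinity in this order, then let $\eta\to0$, and then $x_{\max}\to\infty$ and $\delta\to0$. The $\tau_s$ converge in law to independent exponential variables with mean $h$. As $h\to\infty$, their first $J$ order statistics converge in law to $(\Gamma_j)_{j\le J}$. So the supremum of the FDR is at least $\E\min(1,q\max_{j\le J}j/\Gamma_j)$ for every $J$. By \eqref{eq:poisson}, this tends to $\psi(q)$. \hfill$\square$

\refstepcounter{section}
\section*{Appendix D: Proofs of Theorem~\ref{thm:new} and Proposition~\ref{prop:gauss}}

\subsection*{Proof of Theorem~\ref{thm:new}}

\paragraph{Proof of items (i) and (ii).}
Resampling the items in $A_i$ does not change $P_j$ when $A_j\cap A_i=\emptyset$. The resampled $P_i$ exceeds $\lambda$ with probability at least $1-\lambda$. When it does, the share of $i$ in $G$ is at least $1/(o_{i,G}+S_{i,G})$. Hence $W_i^*\ge W_i^\dagger$. If $\omega=1$, then $o_{i,G}=1$ and $S_{i,G}\le S_G$, so $W_i^\dagger\ge\nu_iW_i^{\rm BN}$. Lemma~\ref{lem:stepup} now gives item (ii).

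In \eqref{eq:star}, the resampled $P_i$ depends only on $\bU$, and the other $p$-values are nondecreasing in $\bp_{-A_i}$. By \eqref{eq:alloc}, $W_i^*$ is a nonincreasing function of $\bp_{-A_i}$. The same is true of $W_i^\dagger$. So Lemma~\ref{lem:dag} applies to both choices, and in both the $i$-th weight is independent of $Q_i$. For $i\in\cH_0$, the vector $\bp^\circ_{A_i}$ is uniform and independent of $\bp^\circ_{-A_i}$. For either choice of weights, this gives
\[
\kappa_i\le\E[W_i^*(\bp)]\le\E[W_i^*(\bp^\circ)]=\E\big[b_i(\bP(\bp^\circ))\big].
\]
Summing and using \eqref{eq:alloc}, we obtain $\kappa\le1$. Theorem~\ref{thm:gen} gives item (i).

For the Monte Carlo version, condition on the draws. The $i$-th inverse weight is again a nonincreasing function of $\bp_{-A_i}$, and the resulting $\kappa$ has mean at most one over the draws. The two bounds follow by averaging, since $\psi$ is concave and nondecreasing.

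\paragraph{Proof of item (iii).}
Under the uniform global null, $\bp=\bp^\circ$ and each $Q_i=P_i$ is uniform. Condition~\ref{cond} holds for the new weights by Lemma~\ref{lem:dag}. Taking $t=1$ in the definition of $\kappa_i$ gives
\[
m\kappa\ge\sum_i\E W_i'>\sum_i\E W_i^*=m.
\]
By Theorem~\ref{thm:gen}(iii), it remains to check tail independence. This is immediate for the original $p$-values. For smoothing, let $i\ne j$. Since the graph is acyclic, we may assume that $i\notin A_j$. Stouffer's scores are then jointly Gaussian with correlation below one.

For Fisher's function put $C_i=-\sum_{\ell\in A_i}\log p_\ell$. The event $\{P_i\le t\}$ says that $C_i$ exceeds a gamma quantile, which is asymptotic to $\log(1/t)$. Conditionally on this event, $C_i/\log(1/t)\to1$ in probability. The fraction $\Theta$ of $C_i$ contributed by $A_i\cap A_j$ is independent of $C_i$, and $\Theta<1$ almost surely. The items in $A_j\setminus A_i$ are unaffected by the conditioning. So $C_j/\log(1/t)$ converges conditionally in law to $\Theta$, and $\PP(P_j\le t\mid P_i\le t)\to0$. \hfill$\square$

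\subsection*{Proof of Proposition~\ref{prop:gauss}}

Fix $i\in\cH_0$ and write $\mathbf Z=\mathbf Y+Z_i\Sigma_{\cdot i}$, where $\mathbf Y$ is independent of $Z_i$. Hold $\mathbf Y$ fixed and increase $Z_i$. No $P_k$ increases. For any $j$, the $j$-th coordinate of $\mathbf Z+(\zeta-Z_j)\Sigma_{\cdot j}$ stays equal to $\zeta$, and its $k$-th coordinate changes at the rate $\Sigma_{ki}-\Sigma_{kj}\Sigma_{ji}\ge0$. By \eqref{eq:alloc}, $W_j$ does not decrease. So, given $\mathbf Y$, the vector $(\bP,\bw)$ is nondecreasing in $P_i$, and Condition~\ref{cond} holds with $Q_i=P_i$.

The variable $W_i$ depends only on $\mathbf Y$, and $\mathbf Y+\zeta\Sigma_{\cdot i}$ has the law of $\mathbf Z$. Hence $\kappa_i=\E[b_i(\bP)]$, and $\kappa\le1$ by \eqref{eq:alloc}. Apply Theorem~\ref{thm:gen}(i). \hfill$\square$

\end{document}
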